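\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}}
\newcommand{\Subcase}[2]{\par\medskip\textbf{Subcase #1.} \emph{#2}}

\title[Cayley graphs whose order has at most four prime factors]{Hamiltonian cycles in Cayley graphs whose order has at most four prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

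\begin{document}

\begin{abstract}
Suppose $|G|>2$ is a product of at most four primes, not necessarily distinct. We show that every connected Cayley graph on~$G$ has a hamiltonian cycle, apart from one family that we leave undecided: certain graphs generated by involutions on a group $(\Z_p\times\Z_p)\rtimes D_{2q}$ with $q\ge7$. In particular, there are no exceptions of order $p^2q$, $p^3q$ or $p^2q^2$, and none of odd order.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
For a generating set~$S$ of a finite group~$G$, the \emph{Cayley graph} $\Cay(G;S)$ has vertex set~$G$, and $g$ is adjacent to $gs^{\pm1}$ for each $s\in S$.
\end{defn}

A long-standing conjecture asserts that these graphs are hamiltonian whenever $|G|>2$ (see~\cite{WG}). Kutnar, Maru\v si\v c, D.\,W.\,Morris, J.\,Morris and \v Sparl~\cite{K} verified it for many orders with a short prime factorization. Their list has since been extended by Morris and Wilk~\cite{MW} for order~$kp$, by several authors \cite{AMRS,Mag1,Mor1} for order~$kpq$, and by Morris~\cite{Mor2}, Maghsoudi~\cite{Mag2}, and Lehner, Maghsoudi and Miraftab~\cite{LMM} for order~$pqrs$. With Witte's theorem on $p$-groups~\cite{W}, it now reads as follows.

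\begin{thm}\label{known}
Let $p,q,r,s$ be distinct primes. A connected Cayley graph with more than two vertices is hamiltonian if its order is
\[
kp\ (k\le47),\quad kpq\ (k\le9),\quad pqr,\quad pqrs,\quad kp^2\ (k\le4),\quad kp^3\ (k\le2),\quad\text{or}\quad p^n.
\]
\end{thm}

The entries $kp^2$ and $kp^3$ are unchanged from~\cite{K}, and even the order $p^2q$ is missing. Our main result allows repeated primes.

\begin{thm}\label{main}
Suppose $|G|>2$ is a product of at most four primes, not necessarily distinct, and $S$ generates~$G$. Then $\Cay(G;S)$ has a hamiltonian cycle, except possibly when both of the following hold:
\begin{enumerate}
\item $G\cong(\Z_p\times\Z_p)\rtimes D_{2q}$, where $p$ and $q\ge7$ are distinct primes and the dihedral group $D_{2q}$ acts faithfully;
\item every minimal generating subset of~$S$ consists of three involutions.
\end{enumerate}
\end{thm}

\begin{cor}
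Let $p,q,r$ be distinct primes. Every connected Cayley graph of each of the following orders is hamiltonian:
\begin{enumerate}
\item $p^2q$, $p^3q$ and $p^2q^2$;
\item $p^2qr$, if $q$ and~$r$ are odd;
\item $2p^2q$, if $q\le5$ or $q\nmid p^2-1$.
\end{enumerate}
\end{cor}

\begin{rem}
We have not been able to remove the exception in Theorem~\ref{main}. What remains is a family of cubic bipartite graphs, the smallest of which have $2\cdot7\cdot13^2=2366$ vertices. Proposition~\ref{propD} describes it precisely.
\end{rem}

The usual way to find a hamiltonian cycle is to lift one from the quotient by a cyclic normal subgroup. Our groups may have no such subgroup. Instead, we choose a short cycle in a quotient graph, and divide only by the cyclic subgroup that its voltage generates. The short cycle then has $p$ lifts, and edges can be exchanged along each of them separately. This gives Lemmas \ref{join}, \ref{reverse} and~\ref{chords}, which do most of the work. Quotients by non-normal subgroups were already used in \cite{K,W}, and the sources of the individual exchanges are given where they are introduced. Our arguments use no computer calculations.

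\subsection*{Outline of the paper}
Section~\ref{prelim} reduces the theorem to four types of groups and develops the tools. Sections \ref{secA}--\ref{secD} treat the four types in turn.

\section{Preliminaries}\label{prelim}

Throughout, $S$ is a minimal generating set of~$G$, $\Gamma=\Cay(G;S)$, and $G'$ is the commutator subgroup. We freely replace elements of~$S$ by their inverses. A walk is written as its sequence of labels, with exponents for repetition. Abelian subgroups are often written additively, with $g\cdot v=gvg^{-1}$. We regard $\Z_p\times\Z_p$ as a vector space, so a \emph{line} is a subgroup of order~$p$.

\subsection{Some known results}

\begin{thm}\label{structural}
Suppose $|G|>2$. Then $\Gamma$ is hamiltonian if
\begin{enumerate}
\item $G'$ is cyclic of prime-power order \cite{KW}; or
\item $|G|$ is odd and $|G'|$ is a product of two distinct primes \cite{Mor1}; or
\item $G=A\rtimes\Z_2$, where $\Z_2$ inverts the abelian group~$A$, and $|A|$ is a product of at most three primes \cite[Prop.~2.23]{K}.
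\end{enumerate}
\end{thm}

We prove Theorem~\ref{main} by induction on~$|G|$. Its exceptional groups have four prime factors, so we may assume that all connected Cayley graphs on proper subgroups and proper quotients of~$G$ are hamiltonian, provided these have order at least~$3$. (They do whenever we use the next lemma.)

\begin{lem}[{\cite[Lem.~2.27 and Cors.~2.19, 2.9, 2.4]{K}}]\label{easy}
Under this assumption, $\Gamma$ is hamiltonian in each of the following situations.
\begin{enumerate}
\item Some $s\in S$ generates a normal subgroup that has prime order or meets $Z(G)$ trivially.
\item There are distinct $s,t\in S$ such that $|G:\gen{S-\{s\}}|$ is prime and equals the order of $st$ or of $st^{-1}$.
\item For some $s\in S$, the subgroup $N=\gen{s^2}$ is normal of prime order, and $S-\{s\}$ does not generate $G/N$.
\item $S$ lies in a single coset of a normal $p$-subgroup.
\end{enumerate}
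\end{lem}

\subsection{Outline of the proof of Theorem~\ref{main}}

\begin{prop}\label{types}
Suppose $|G|>2$ is a product of at most four primes, and neither Theorem~\ref{known} nor Theorem~\ref{structural} applies. Then $G$ has one of the following types, where $p\ge5$ and $q$ are distinct odd primes.
\begin{enumerate}
\item[(A)] $G'\cong\Z_p\times\Z_p$, and $|G:G'|$ is odd or is $2r$ for an odd prime $r\ne p$.
\item[(B)] $G'\cong\Z_{pq}$ and $G/\Z_q\cong D_{2p}\times\Z_p$.
\item[(C)] $|G:G'|$ is an odd prime that does not divide~$|G'|$, and $G'$ is either abelian of order $p^3$ or $p^2q$, or the Heisenberg group of order~$p^3$ and exponent~$p$.
\item[(D)] $G\cong(\Z_p\times\Z_p)\rtimes D_{2q}$, with faithful irreducible action.
\end{enumerate}
If $G'$ is abelian, then $G'\cap Z(G)$ is trivial.
\end{prop}

\begin{proof}
By Theorem~\ref{known}, $|G|$ is not square-free, a prime power, a multiple of~$4$, or of the form $2p^2$ or $2p^3$. Hence $G$ is solvable and $|G'|$ is odd, with two or three prime factors. Note that $G'$ centralizes every cyclic normal subgroup of~$G$. Applying this to $G$ and its quotients shows that $G'$ is cyclic if its order is square-free.

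Suppose $|G'|$ has two prime factors. By Theorem~\ref{structural}, either (A) holds, or $G'\cong\Z_{pq}$ has index~$2p$. In the latter case $G/\Z_q$ has order $2p^2$ and commutator subgroup of order~$p$, which gives~(B).

Suppose $|G:G'|=r$ is prime and $|G'|$ has three prime factors. Choose $b\notin G'$. Then $b-1$ is invertible on $G'/G''$, so $r\nmid|G'/G''|$. If $G'$ is abelian, Theorem~\ref{structural}(3) excludes $r=2$, and (C) holds. If $G'$ is nonabelian of order~$p^3$ and exponent~$p^2$, then there is a unique coset $yG''$ with $[x,y]=x^p$ for all $x\in G'$. This coset is fixed by~$b$, which is impossible. The Heisenberg group gives~(C). Finally, if $G'$ is nonabelian of order $p^2q$, then its normal Sylow subgroup is $N\cong\Z_p\times\Z_p$, and the nonabelian group $G/N$ of order~$qr$ acts faithfully on~$N$. So $b$ interchanges the two eigenspaces of~$\Z_q$ over~$\overline{\F}_p$. Thus $r=2$, and (D) holds.

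The orders $9q$, $27q$ and $9qr$ occur in Theorem~\ref{known}, and a group of order~$q^2$ with $q\ge5$ cannot act nontrivially on $\Z_3\times\Z_3$. Hence $p\ge5$.

For the last assertion, coprime action shows that a prime dividing $|G'\cap Z(G)|$ must divide $|G:G'|$. The assertion follows except in type~(A) with $|G:G'|=pr$. There, let $P$ be the normal Sylow $p$-subgroup and let $x$ have order~$r$. If $P$ is abelian, then $G'=[P,x]$. If not, $x$ acts on $G'/P'$ and on~$P'$ by the same scalar, which is not~$1$. Either way, $x$ fixes no nontrivial element of~$G'$.
\end{proof}

Theorem~\ref{main} therefore follows from Propositions \ref{propA}, \ref{propB}, \ref{propC} and~\ref{propD}.

\subsection{Voltages and switches}

Let $K$ be an abelian subgroup of~$G$ of odd order, not necessarily normal. Then $\Gamma$ is a regular cover of the multigraph $K\bs\Gamma$, whose vertices are the cosets~$Kg$. A closed walk $C=(s_1,\dots,s_n)$ based at~$Kg$ has \emph{voltage}
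\[
\vol C=gs_1\cdots s_ng^{-1}\in K.
\]
Once coset representatives are chosen, each directed edge has a voltage, and $\vol C$ is the sum over the edges of~$C$ (see~\cite{GT}).

If $C$ is a hamiltonian cycle and $\vol C$ generates $K/L$, then $C$ lifts to a hamiltonian cycle of $L\bs\Gamma$ with voltage $|K:L|\vol C$. In particular, $\Gamma$ is hamiltonian if $\vol C$ generates~$K$. This is the \emph{Factor Group Lemma} \cite[Lem.~2.6]{K}, which we use without further mention.

To \emph{switch} a $2$-factor along an alternating cycle is to take the symmetric difference. Suppose two disjoint edges of a directed hamiltonian cycle lie on an alternating $4$-cycle that joins tail to tail and head to head. Switching along it produces another hamiltonian cycle, in which one of the two remaining arcs is traversed backward. We call this operation a \emph{reversal}.

\begin{lem}\label{double}
Let $C$ be a hamiltonian cycle of $K\bs\Gamma$, and suppose an edge of~$C$ lies on a $2$-cycle of voltage~$w$. If $K=\gen{\vol C,w}\ne\gen w$, and $|w|$ has at most two prime divisors, then $\Gamma$ is hamiltonian.
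\end{lem}

\begin{proof}
Lift $C$ to $\gen w\bs\Gamma$, and switch along zero, one or two lifts of the $2$-cycle. Up to the sign of~$w$, the resulting voltages have the form $c$, $c+w$, $c+2w$. Each prime divisor of~$|w|$ prevents at most one of them from generating~$\gen w$.
\end{proof}

\begin{lem}\label{join}
Let $K\cong\Z_p\times\Z_p$. Suppose $K\bs\Gamma$ has a $2$-factor with exactly two cycles, and a $4$-cycle of voltage $z\ne0$ that contains one edge of each. If neither cycle of the $2$-factor has its voltage in~$\gen z$, then $\Gamma$ is hamiltonian.
\end{lem}

\begin{proof}
In $\gen z\bs\Gamma$, each of the two cycles lifts to a single cycle of voltage~$0$. Switching along one lift of the $4$-cycle gives a hamiltonian cycle of voltage~$\pm z$.
\end{proof}

\begin{lem}\label{reverse}
Let $K\cong\Z_p\times\Z_p$. If two hamiltonian cycles of $K\bs\Gamma$ differ by a reversal and have linearly independent voltages, then $\Gamma$ is hamiltonian.
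\end{lem}

\begin{proof}
Write the cycles as $C=(e,A,f,B)$ and $C'=(e',A^{-1},f',B)$, with voltages $c$ and~$c'$. Let $L$ be a line containing the voltage of the $4$-cycle formed by $e,f,e',f'$. By symmetry, assume $c\notin L$. Lift $C$ to a hamiltonian cycle of $L\bs\Gamma$, and perform a reversal along one lift of the $4$-cycle. The reversed arc projects to~$A$ together with some number~$j$ of full copies of~$C$. The new voltage is therefore $pc+(c'-c)-2jc\ne0$.
\end{proof}

\begin{lem}\label{chords}
Let $R=v_0v_1\cdots v_{n-1}v_0$ be a hamiltonian cycle of $K\bs\Gamma$ with voltage~$0$, and let $2\le k\le n-3$. Suppose that for $i=0,1,2$ there is a chord $v_iv_{i+k}$, and let $m_i$ be the voltage of the walk that follows this chord and returns along~$R$. Put $w=m_2-m_0$ and $L=\gen w$. Assume
\[
|K:L|=p\ge5\text{ is prime}\qquad\text{and}\qquad m_1\notin L.
\]
Then, for some $j$ with $1\le j\le p-2$, the graph $L\bs\Gamma$ has hamiltonian cycles with voltages
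\[
p(m_0+m_1)+jw\qquad\text{and}\qquad p(m_0+m_1)+(j+1)w.
\]
Both cycles traverse, in the forward direction, every lift of the path $v_{k+2}\cdots v_{n-1}v_0$ and at least one lift of $v_{k+1}v_{k+2}$. In particular, $\Gamma$ is hamiltonian if $|L|$ is prime.
\end{lem}

\begin{proof}
The directed hamiltonian cycle
\[
C=v_0\,v_kv_{k-1}\cdots v_1\,v_{k+1}v_{k+2}\cdots v_0
\]
has voltage $c=m_0+m_1$. Let $e_1=v_0v_k$, $e_2=v_2v_1$ and $e_3=v_{k+1}v_{k+2}$. Delete these three edges, and join the tail of each $e_i$ to the head of~$e_{i+1}$ (indices modulo~$3$). The result is a directed hamiltonian cycle~$C'$ of voltage $c+w$. In $L\bs\Gamma$, the lifts of $e_1,e_2,e_3$ fall into $p$ \emph{triples}, each of which can be switched in this way. Switching $j$ triples in the preimage of~$C$ gives total voltage $pc+jw$. So it suffices to obtain single cycles from $j$ triples and from $j+1$ triples.

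Give the edges of~$R$ voltage~$0$, and let $C_x$ be the lift of the walk~$C$ that starts at $(v_0,x)$, for $x\in K/L$. Triple~$x$ has its edges $e_1,e_2,e_3$ on $C_x$, $C_{x-m_0}$ and $C_{x-m_1}$, respectively.

\Case{1}{Assume $c\in L$.}
Identify $K/L$ with~$\Z_p$ so that $m_0=1$ and $m_1=-1$. The $C_x$ are disjoint cycles, and triple~$x$ meets $C_{x-1},C_x,C_{x+1}$. Switching the triples $1,3,\dots,p-2$ merges them all. The preimage of~$C'$ also consists of $p$ cycles, and each switched triple meets three consecutive ones. Switching $(p-1)/2$ triples back merges these. So we may take $j=(p-1)/2$.

\Case{2}{Assume $c\notin L$.}
Now the preimage of~$C$ is one cycle. Identify $K/L$ with~$\Z_p$ so that $c=1$, and write $m_0=\lambda$; then $\lambda\ne1$. Number the lifts of $e_1,e_2,e_3$ in cyclic order by~$\Z_{3p}$. Triple~$x$ occupies the positions
\[
3x,\quad 3x-d,\quad 3x+d,\qquad\text{where } d=3\lambda-1.
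\]
Call an unswitched triple \emph{good} for a directed hamiltonian cycle if its edges occur in the cyclic order $e_1,e_2,e_3$. Switching a good triple gives a hamiltonian cycle, in which the three remaining arcs occur in the opposite cyclic order. Initially either all triples are good, or none is. The \emph{gaps} of a triple are the differences between its cyclically consecutive positions.

Suppose all triples are good, so the gaps are $1$ modulo~$3$. If the gaps are not all equal, then some triple has two edges strictly inside a longest gap of triple~$0$. That triple is still good after triple~$0$ is switched, so $j=1$ works. If the gaps are equal, then $p\ge7$ and the triples are the sets $\{i,i+p,i+2p\}$. Switching those with $i=0,1,2$ gives a hamiltonian cycle with the three long arcs in their original order. The triple with $i=3$ is still good, so $j=3$ works.

Suppose no triple is good. The gaps are then $d,d,-2d$ modulo~$3p$, and they are $2$ modulo~$3$. None equals~$2$, because $d=2$ means $\lambda=1$, and $d=-1$ makes the triples good. So all gaps are at least~$5$. Let $P_1,P_2,P_3$ be the positions of triple~$0$ in cyclic order. Let $A_i$ be the arc from $P_i$ to $P_i+3$, and $B_i$ the arc from $P_i+3$ to~$P_{i+1}$. Switching triples $0$ and~$1$ gives the hamiltonian cycle
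\[
B_3\,A_3\,B_2\,A_2\,B_1\,A_1 .
\]
Position $P_i+6$ lies in $A_{i+1}$ or in~$B_i$, so triple~$2$ has become good. Thus $j=2$ works.
\end{proof}

\subsection{Twists and bands}

The first two constructions here are standard; compare \cite{D,KW,Mar}.

Suppose $K\triangleleft G$, and $b,t\in S$ satisfy $t=mb^k$ with $m\in K$ and $k\ge1$. A \emph{$t$-twist} of a cycle in $K\bs\Gamma$ replaces a subpath $(b^{k+1})$ by $(t,b^{-(k-1)},t)$ if $k\ge2$, and replaces one edge $(b)$ by~$(t)$ if $k=1$. It does not change the set of vertices visited, and for $k\ge2$ it is a reversal. If the subpath starts at~$Kg$, the twist adds
\begin{equation}\label{twist}
g\cdot(m+b\cdot m)\quad\text{if $k\ge2$},\qquad\qquad g\cdot m\quad\text{if $k=1$}
\end{equation}
to the voltage. When $b$ has order~$n$ modulo~$G'$, we write $C(t)$ for the walk obtained from $(b^n)$ by a $t$-twist at its start. It ends with a $b$-path of length $n-k-1$ (or $n-1$, if $k=1$).

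Next, let $R_0,\dots,R_h$ be disjoint directed cycles in $K\bs\Gamma$. Let $Q_0,\dots,Q_{h-1}$ be edge-disjoint $4$-cycles, called \emph{bands}, such that $Q_j$ traverses an edge of~$R_j$ forward and an edge of~$R_{j+1}$ backward. Switching along all the bands merges the $R_j$ into one cycle, which runs forward on~$R_j$ exactly when $j$ is even. Its voltage is
\begin{equation}\label{bands}
\sum_{j=0}^{h}(-1)^j\vol R_j-\sum_{j=0}^{h-1}(-1)^j\vol Q_j .
\end{equation}

\begin{lem}\label{prism}
Let $K\cong\Z_p\times\Z_p$ be normal in~$G$, and let $s,t\in S\cup S^{-1}$. Suppose the cosets $x\gen t$ and $xs^{-1}\gen t$, for $x\in K$, are distinct and partition~$G$. If $K$ is generated by elements of the form $t^{\pm1}s^{\pm1}t^{\pm1}s$, then $\Gamma$ is hamiltonian.
\end{lem}

\begin{proof}
Take two such words $v,v'$ that form a basis, and follow the hamiltonian cycle $(v^{p-1},v')^p$ of~$K$. In each word, replace $t^{\pm1}$ by the path $t^{\mp(|t|-1)}$. A step from $x$ to~$x'$ then covers the cosets $x\gen t$ and $x's^{-1}\gen t$.
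\end{proof}

\subsection{Generator in an abelian normal subgroup}\label{layers}

Let $a\in S$ lie in an abelian normal subgroup~$N$ of odd order, and let $(s_1,\dots,s_n)$ be a hamiltonian cycle of $\Cay(G/N;S-\{a\})$, with $n\ge3$. We call the cosets of~$N$ \emph{layers}. Consider consecutive layers $Ng$ and $Ngs_i$, and label both $xg$ and $xgs_i$ by $x\in N$. In the first layer an $a$-edge adds $a_0=g\cdot a$ to the label, and in the second it adds $a_1=gs_i\cdot a$. The $s_i$-edges join equal labels; we call them \emph{rungs}. In $K\bs\Gamma$, for $K\le N$, the labels are taken modulo~$K$.

Four distinct labels $y$, $y+a_0$, $y+a_1$, $y+a_0+a_1$ are the \emph{corners} of an \emph{octagon}. It consists of the four rungs at these labels and the four $a$-edges
\begin{align*}
e&=(y,\ y+a_0), & e'&=(y+a_1,\ y+a_0+a_1) &&\text{in the first layer},\\
f&=(y,\ y+a_1), & f'&=(y+a_0,\ y+a_0+a_1) &&\text{in the second layer}.
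\end{align*}
Switches along such $8$-cycles are also used in \cite[\S3]{LMM}. Suppose a directed hamiltonian cycle traverses these four $a$-edges forward and uses none of the four rungs. Tracing the four remaining arcs shows:
\begin{equation}\label{octagon}
\parbox{0.82\textwidth}{If the cyclic order is $e,e',f',f$, then switching along the octagon gives a hamiltonian cycle, in which only the arc from $f'$ to~$f$ is reversed. If the order is $e',e,f,f'$, the same holds with the arc from $e'$ to~$e$.}
\end{equation}

Now let $K$ have prime index $p\ge5$ in~$N$ and contain no conjugate of~$a$. In $K\bs\Gamma$ each layer is a $p$-cycle of $a$-edges. So, as in Alspach's lifting method~\cite{A}, the walk
\[
W=(a^{p-1},s_1,a^{p-1},s_2,\dots,a^{p-1},s_n)
\]
is a hamiltonian cycle of $K\bs\Gamma$ whenever its product~$\omega$ lies in~$K$.

\begin{lem}\label{twolayers}
Suppose $\omega=0$ and $a_1\equiv\kappa a_0\pmod K$, where $1\le\kappa\le p-2$.
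\begin{enumerate}
\item If $\kappa=1$, then for each $x$ with $1\le x\le p-2$, the graph $K\bs\Gamma$ has a hamiltonian cycle of voltage $(2x+1)(a_0-a_1)-2pa_0$.
\item If $\kappa>1$, let $\kappa'\in\{2,\dots,p-2\}$ be its inverse modulo~$p$. Then $K\bs\Gamma$ has a hamiltonian cycle whose voltage is $-2\bigl(a_0+(p-\kappa')a_1\bigr)$ or $-2\bigl((p-\kappa)a_0+a_1\bigr)$.
\end{enumerate}
These cycles agree with~$W$ outside the two layers.
\end{lem}

\begin{proof}
Choose the labels in~$\Z_p$ so that $W$ visits $1,2,\dots,p-1,0$ in the first layer, and then $0,\kappa,\dots,(p-1)\kappa$ in the second.

(1) Perform the reversal that uses the rungs at $x$ and $x+1$.

(2) Take the octagon with $y=1$ if $\kappa'>p/2$. Otherwise, take $y=\kappa$ if $\kappa>p/2$. If both are less than~$p/2$, then $\kappa\ge3$, and we take $y=-2$. In each case the corners are distinct and nonzero, so the octagon is alternating. The order is $e,e',f',f$ in the first case and $e',e,f,f'$ in the other two. The reversed arc in~\eqref{octagon} has $p-\kappa'-1$ edges in the second layer, or $p-\kappa-1$ edges in the first. This gives the stated voltages.
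\end{proof}

\begin{prop}\label{loop}
Suppose $G$ has type {\rm(A)} or~{\rm(C)}. If the normal closure~$N$ of some $a\in S\cap G'$ is isomorphic to $\Z_p\times\Z_p$, then $\Gamma$ is hamiltonian.
\end{prop}

\begin{proof}
We have $\omega=s_1\cdots s_n-\sum_{g\in G/N}g\cdot a$. The first term lies in $\gen{S-\{a\}}\cap N$, which is normal in~$G$ and is not~$N$. The sum is central in~$G$, so it is zero unless $G'$ is the Heisenberg group. In that case both terms lie in~$Z(G')$. So if $\omega\ne0$, then $K=\gen\omega$ is normal, and $W$ lifts to a hamiltonian cycle of~$\Gamma$.

Assume $\omega=0$. Some $s_i$ does not normalize~$\gen a$, so the corresponding $a_0$ and~$a_1$ are independent. By Lemma~\ref{twolayers} (with $x=1$ in part~(1)), it suffices to find a line~$K$ that contains no conjugate of~$a$ and has $\kappa\ne-1$.

Suppose some line is normal in~$G$. For such a line, $\kappa$ is an eigenvalue of~$s_i$. If $-1$ is an eigenvalue, then $G$ has type~(A) with $|G:G'|=2r$. The nonscalar map~$s_i$ is then diagonalizable, and we take its $(-1)$-eigenspace for~$K$.

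If no line is normal, then $G$ acts on~$N$ through a subgroup of~$\F_{p^2}^\times$ whose order is not divisible by~$4$. Its image in $\F_{p^2}^\times/\F_p^\times$ has odd order, so the conjugates of~$a$ lie on at most half of the $p+1$ lines. At most one of the other lines has $\kappa=-1$.
\end{proof}

\section{Groups with commutator subgroup $\Z_p\times\Z_p$}\label{secA}

\begin{prop}\label{propA}
If $G$ has type {\rm(A)}, then $\Gamma$ is hamiltonian.
\end{prop}

\begin{proof}
Let $M=G'$, and write bars for images in~$G/M$. By Lemma~\ref{easy}(1) and Proposition~\ref{loop}, we may assume $S\cap M=\emptyset$. Call $v\in M$ \emph{generic} if its normal closure is~$M$. If $v$ is generic and $g$ does not act as a scalar, then $v$ and $g\cdot v$ are independent, because the eigenspaces of~$g$ are normal in~$G$.

\Case{1}{Assume some $b\in S$ generates $G/M$.}
Let $n=|G:M|$, and let $T$ be the action of~$b$ on~$M$. Then $1$ is not an eigenvalue of~$T$, and $b^n$ is trivial. Write each other generator as $t=mb^k$, with $m\in M$ and $1\le k\le n/2$.

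\Subcase{1.1}{Assume $S=\{b,t\}$.}
Then $m$ is generic. By Lemma~\ref{easy}(4), assume $k\ge2$. Apply Lemma~\ref{chords} to $R=(b^n)$, with $m_i=T^im$ and $w=(T^2-1)m\ne0$. Its hypothesis fails only if $T^2m-m$ is a multiple of~$Tm$, which means $\det T=-1$.

In that case $n=2r$, the eigenvalues of~$T^r$ are $1$ and~$-1$, and $T+1$ is invertible. If $k=r$, then $t^2=(1+T^r)m$ spans an eigenspace of~$T^r$, so Lemma~\ref{easy}(3) applies. If $k<r$, then $C(t)$ has room for a second twist, starting at~$b^r$. The voltages before and after this twist are $u$ and $u+T^ru$, where $u=(1+T)m$ is generic. So Lemma~\ref{reverse} applies.

\medskip
In the remaining subcases $S=\{b,t,t'\}$, where $t'=m'b^{k'}$, and $m,m'$ are independent eigenvectors of~$T$. Let $\lambda,\lambda'$ be their eigenvalues. By Lemma~\ref{easy}(2), we may assume $1,k,k'$ are distinct. If $\lambda=\lambda'=-1$, then $b^2$ is central of prime order, and $G/\gen{b^2}$ has no generating set of size two, so Lemma~\ref{easy}(3) applies. Hence we assume that $\lambda$ and~$\lambda'$ are not both~$-1$.

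\Subcase{1.2}{Assume $k+k'\le n-2$.}
Say $\lambda'\ne-1$, and let $H=\gen{b,t}$. Then $\Cay(H;\{b,t\})$ has a hamiltonian cycle that contains a $b$-path of length $n-k-1$. Indeed, we can take $C(t)^p$ if $\lambda\ne-1$, and otherwise apply Lemma~\ref{chords} in~$H$, with $K=\gen m$ and $w=0$. Since $H$ is a complement to~$\gen{m'}$, this is a hamiltonian cycle of $\gen{m'}\bs\Gamma$ with voltage~$0$. One $t'$-twist makes the voltage nonzero.

\Subcase{1.3}{Assume $k+k'>n-2$.}
Then $n=2r$ and $\{k,k'\}=\{r-1,r\}$. After renaming and inverting, we have $t=mb^r$ and $t'=m'b^{r+1}$. On the hamiltonian cycle $R=(b,t)^r$ of $M\bs\Gamma$, the $t'$-edges are the chords $v_iv_{i+2}$. Closed up along the shorter arc of~$R$, they have voltages
\begin{equation}\label{zigzag}
\mu_0=m'-Tm,\qquad \mu_1=T(m'-m),\qquad \mu_{i+2}=T^{r+1}\mu_i .
\end{equation}
If $\lambda=-1$, then $\vol R=-rm\ne0$. The reversal that uses the first two chords adds $\mu_0+\mu_1\notin\gen m$, so Lemma~\ref{reverse} applies.

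Suppose $\lambda\ne-1$, and put $\Lambda=\lambda^{r+1}$ and $\Lambda'=(\lambda')^{r+1}$. Then $\Lambda\ne1$, so $\vol R=0$. In the basis $-\lambda m,\,m'$, we have
\[
\mu_0=(1,1),\quad \mu_1=(1,\lambda'),\quad \mu_2=(\Lambda,\Lambda'),\quad \mu_3=(\Lambda,\lambda'\Lambda').
\]
Lemma~\ref{chords} applies unless both $\mu_1\in\gen{\mu_2-\mu_0}$ and $\mu_2\in\gen{\mu_3-\mu_1}$. These two conditions give
\[
\Lambda'-1=\lambda'(\Lambda-1)\qquad\text{and}\qquad \Lambda'=(\lambda')^2\Lambda .
\]
Since $t$ and~$t'$ generate $G/M$ but not~$G$, their commutator $(1-\Lambda)m-(1-(\lambda')^r)m'$ is not generic. So either $\lambda=\lambda'$ or $(\lambda')^r=1$. In both cases the two equations force $\lambda'=1$, which is impossible.

\medskip
From now on, no element of~$S$ generates~$G/M$. So each has prime order in $G/M$, and $G/M=\gen{\bar s}\times\gen{\bar t}$ for some $s,t\in S$. Let $q=|\bar s|$ and $r=|\bar t|$, with $r$ odd. (Here $q$ may be~$2$, and $p,q,r$ need not be distinct.) Let $\sigma,\tau$ be the actions of $s,t$ on~$M$, and let $z=tst^{-1}s^{-1}$.

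The $t$-edges of $M\bs\Gamma$ form \emph{rows} $R_0,\dots,R_{q-1}$, where $R_j$ has voltage $\sigma^j(t^r)$. The band $Q_{j,i}=(t,s,t^{-1},s^{-1})$ based at $\bar s^j\bar t^i$ joins $R_j$ to~$R_{j+1}$, and has voltage $\sigma^j\tau^iz$.

Suppose $q$ is odd, and $i_0,\dots,i_{q-2}\in\Z_r$ satisfy $i_j\ne i_{j+1}$. Then the bands $Q_{j,i_j}$ merge the rows into a hamiltonian cycle $P(i_0,\dots,i_{q-2})$. Its first and last rows have the same direction. So, for $i\ne i_0,i_{q-2}$, switching along $Q_{q-1,i}$ is a reversal. We call the result its \emph{closure at~$i$}. With compatible orientations, the closures at $i$ and $i+1$ differ by the sum of two adjacent bands. So their voltages differ by
\begin{equation}\label{closure}
\pm\,\sigma^{q-1}\tau^i(1+\tau)z .
\end{equation}

\Case{2}{Assume $\gen{s,t}=G$.}
Then $z$ is generic, and $\sigma,\tau$ are not both scalar. We will twice use the following fact.
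\begin{equation}\label{power}
\parbox{0.82\textwidth}{If $G=\gen{g,h}$, and $\bar g$ has prime order $\ell\ne p$ and fixes exactly one line of~$M$ pointwise, then $g^\ell$ generates that line.}
\end{equation}
Indeed, otherwise $g$ has order~$\ell$. It is then central modulo its other eigenspace, so that quotient of~$G$ is abelian, contrary to $G'=M$.

\Subcase{2.1}{Assume $q=2$.}
If $\tau$ is scalar, then $\sigma$ has eigenvalues $1$ and~$-1$, so \eqref{power} and Lemma~\ref{easy}(3) apply. Suppose $\tau$ is not scalar. If $t^r\ne0$, the voltages of both rows generate the fixed line of~$\tau$, so Lemma~\ref{join} applies. If $t^r=0$, then $tst^{-1}s^{-1}=z$ and $t^{-1}sts^{-1}=-\tau^{-1}z$ are independent, so Lemma~\ref{prism} applies.

\Subcase{2.2}{Assume $q$ is odd, and $q,r$ are not both~$3$.}
By symmetry, we may assume $\tau$ is not scalar, and that either $r\ge5$, or $r=3$ and $\sigma$ is scalar. Suppose Lemma~\ref{reverse} never applies. Then, whenever a cycle $P(\dots)$ has closures at $i$ and~$i+1$, its voltage is a multiple of the nonzero vector~\eqref{closure}.

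If $r\ge5$, consider $P(0,1,0,1,\dots,0,1)$ and the cycle obtained by changing the last entry to~$-1$. Each has three consecutive closures, so each has voltage~$0$. But by~\eqref{bands}, their voltages differ by $\pm\sigma^{q-2}(\tau-\tau^{-1})z\ne0$.

If $r=3$, then $q\ge5$. Consider $P(0,1,2,0,\dots)$ and $P(0,2,1,0,\dots)$, each continued by repeating the pair $1,0$. Both voltages are multiples of $(\tau+\tau^2)z$. But they differ by $\pm(\sigma+\sigma^2)(\tau-\tau^2)z$, which is not such a multiple.

\Subcase{2.3}{Assume $q=r=3$.}
First suppose $s$ or~$t$ fixes a nonzero vector; say $t$ does. Note that $(1-\sigma)(t^3)=(1+\tau+\tau^2)z$. Merge $R_0$ and~$R_1$ along~$Q_{0,0}$. We get a $2$-factor whose cycles have voltages $(\tau+\tau^2)z$ and $\sigma^2(t^3)$, and they are joined by the band~$Q_{1,1}$ of voltage~$\sigma\tau z$.
\begin{itemize}
\item If $\tau=1$, then $3z=(1-\sigma)(t^3)$, and neither $z$ nor~$t^3$ is an eigenvector of~$\sigma$.
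\item If $\tau\ne1$, then $t^3$ spans the fixed line of~$\tau$. The eigenvalues of $\tau+\tau^2$ are $2$ and~$-1$, those of $\sigma\tau$ are cube roots of unity, and $(-2)^3\ne1$ in~$\F_p$.
\end{itemize}
In both cases neither voltage lies in $\gen{\sigma\tau z}$, so Lemma~\ref{join} applies.

Now suppose neither $s$ nor~$t$ fixes a nonzero vector, so both have order~$3$. Each of the two characters of $G/M$ on $M\otimes\overline{\F}_p$ has kernel $\gen{\bar s\bar t}$ or $\gen{\bar s\bar t^{-1}}$.

If the kernels differ, then $M$ is the direct sum of the fixed lines of $\sigma\tau$ and $\sigma\tau^{-1}$. The voltage $(\sigma\tau-1)z$ of $P(0,1)$ generates the second line. The closure of this cycle is $(s,s,t^{-1})^3$, whose voltage generates the first line, by~\eqref{power}. So Lemma~\ref{reverse} applies.

If the kernels agree, we may assume $\sigma=\tau$. Let $K=C_G(M)\cong M\times\Z_3$ and $w=ts^{-1}\in K$. The hamiltonian cycle $(s,t,s)$ of $K\bs\Gamma$ has voltage $s\cdot w$, and $K=\gen{w,s\cdot w}$. Lemma~\ref{double} applies to its first edge.

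\Case{3}{Assume $H=\gen{s,t}$ meets $M$ trivially.}
Then $H$ is abelian, and $\Cay(H;\{s,t\})$ is nonbipartite of valency at least~$3$. By the Chen--Quimpo Theorem~\cite{CQ}, any two of its vertices are the ends of a hamiltonian path.

Write each other generator as $u=mh$, with $m\in M$ and $h\in H$ nontrivial. For $x\in M$ and $g\in H$, the $u$-edge at $xg$ leads to $(x+g\cdot m)gh$. We choose generators $u=mh$, $u'=m'h'$ and elements $g,g'\in H$ so that
\[
v=g\cdot m\ \text{ and }\ v'=g'\cdot m'\ \text{ are independent},\qquad g'\ne gh,\qquad g\ne g'h'.
\]
If some $m$ is generic, take $u'=u$, take $g$ trivial, and take $g'\ne h^{\pm1}$ outside the stabilizer of~$\gen m$. (At least three elements lie outside it.) Otherwise there are independent $m,m'$ that span normal lines, and the choice is easy.

Visit the cosets $xH$ in the order $(v^{p-1},v')^p$, using the chosen edges. Each coset is entered and left at different vertices, so it can be covered by a hamiltonian path.

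\Case{4}{Assume $N=\gen{s,t}\cap M$ has order~$p$.}
Then $N=\gen z$ is normal, and $S=\{s,t,u\}$. By Lemma~\ref{easy}(2), assume $\bar u\ne\bar s^{\pm1},\bar t^{\pm1}$. Since $\gen{s,t}/N$ is a complement to $M/N$, we can choose representatives so that, modulo~$N$, exactly the $u$-edges have nonzero voltage. The map $1+\tau$ is invertible. Hence a reversal that replaces two $t$-edges by two $u$-edges changes the voltage by an element outside~$N$.

If $q=2$, then $\bar u=\bar t^k$ with $2\le k\le(r-1)/2$. Apply a $u$-twist to both rows, at corresponding places. Their voltages are now outside~$\gen z$, and some band still joins them, so Lemma~\ref{join} applies.

If $q$ is odd, then by Lemma~\ref{reverse} it suffices to find a hamiltonian cycle with labels $s^{\pm1},t^{\pm1}$ that has nonzero voltage and admits such a reversal.
\begin{itemize}
\item Suppose $\bar u$ lies in $\gen{\bar s}$ or $\gen{\bar t}$, say $\bar u=\bar t^k$ with $2\le k\le(r-1)/2$. By~\eqref{closure}, the closure of $P(0,1,\dots,0,1)$ at $2$ or at~$3$ has nonzero voltage. It contains a path of $r-2\ge k+1$ edges of~$R_1$, so it admits a $u$-twist.
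\item Otherwise $q=r$. We may assume that $t$ acts nontrivially on~$N$, and that $\bar u\in\bar s^j\gen{\bar t}$ with $j$ even and $2\le j\le q-1$. Changing $i_0$ changes the voltage of $P(i_0,\dots,i_{q-2})$, so some such cycle has nonzero voltage. It runs forward on $R_0$ and~$R_j$. It omits at most three of their edges, and only two if $r=3$. So one of the $r$ bands formed by $u$-edges between these rows gives a reversal.\qedhere
\end{itemize}
\end{proof}

\section{Groups of order $2p^2q$ with commutator subgroup $\Z_{pq}$}\label{secB}

\begin{prop}\label{propB}
If $G$ has type {\rm(B)}, then $\Gamma$ is hamiltonian.
\end{prop}

\begin{proof}
Let $M=G'=\Z_p\times\Z_q$, so $G/M\cong\Z_{2p}$. Elements of even order in $G/M$ invert~$\Z_p$, and the others centralize it. By Lemma~\ref{easy}(1), we may assume $S\cap M=\emptyset$.

\Case{1}{Assume some $b\in S$ generates $G/M$.}
Its action $T$ is $-1$ on~$\Z_p$ and some $\lambda\ne1$ on~$\Z_q$, and $b$ has order~$2p$. If $\lambda=-1$, then $b^2$ is central. Write each other generator as $t=mb^k$ with $1\le k\le p$.

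\Subcase{1.1}{Assume $S=\{b,t\}$.}
Then $m$ generates~$M$. If $k=1$, then $C(t)$ has voltage~$m$. If $\lambda=-1$, then Lemma~\ref{easy}(3) applies. Otherwise $(T^2-1)m$ generates~$\Z_q$, and Lemma~\ref{chords} applies to~$(b^{2p})$.

\Subcase{1.2}{Assume $|S|\ge3$.}
Then $S=\{b,t,t'\}$ with $t'=m'b^{k'}$, where $m$ generates~$\Z_p$ and $m'$ generates~$\Z_q$. By Lemma~\ref{easy}(2), assume $k,k'\ge2$, so $C(t)$ has voltage~$0$. If $k=k'$, replacing its first edge by~$t'$ gives voltage $m'-m$, which generates~$M$. So assume $k\ne k'$.

Suppose $\lambda=-1$. If $t$ and~$t'$ generated $G/\gen{b^2}$, they would generate a normal subgroup of index~$p$, forcing $k=k'=p$. Hence Lemma~\ref{easy}(3) applies.

Suppose $\lambda\ne-1$. If $k+k'\le2p-2$, then Subcase~1.2 in the proof of Proposition~\ref{propA} applies without change. If $(k,k')=(p-1,p)$, then the commutator $2m-(1-\lambda^{p-1})m'$ of $t$ and~$t'$ generates~$M$, contrary to the minimality of~$S$. In the remaining case we may write $t=mb^p$ and $t'=m'b^{p+1}$. The cycle $(b,t)^p$ has voltage $-pm=0$. By~\eqref{zigzag}, one reversal gives voltage $2m+(1+\lambda)m'$, which generates~$M$.

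\medskip
From now on, each element of~$S$ has order $2$ or~$p$ in~$G/M$. If $f,y\in S$ have orders $2$ and~$p$ there, then
\[
C=(y^{p-1},f,y^{-(p-1)},f^{-1})
\]
is a hamiltonian cycle of $M\bs\Gamma$. Let $c$ be its voltage.

\Case{2}{Assume two elements $f,f'$ of~$S$ have order~$2$ in $G/M$.}
By Lemma~\ref{easy}(2), we may assume $\delta=f'f^{-1}$ generates~$M$. Replacing one or both $f$-edges of~$C$ by $f'$-edges gives the voltages
\[
c,\quad c+\delta_1,\quad c+\delta_2,\quad c+\delta_1+\delta_2,\qquad\text{where }\delta_1=y^{-1}\cdot\delta,\ \ \delta_2=-\delta.
\]
Each of $\delta_1$, $\delta_2$ and $\delta_1-\delta_2$ generates~$M$, because $y$ has odd order. If neither $c+\delta_1$ nor $c+\delta_2$ generates~$M$, then one has trivial $p$-part and the other has trivial $q$-part. It follows that $c$ generates~$M$.

\Case{3}{Assume only one element $f$ of~$S$ has order~$2$ in $G/M$.}
Choose $y\in S-\{f\}$ that is not central modulo~$\Z_q$. Then $f$ and~$y$ generate $G/\Z_q$, and the $p$-part of~$c$ is nonzero.

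Suppose $S=\{f,y\}$. If $|y|=p$, then $c$ is the commutator of two generators of~$G$, so it generates~$M$. Otherwise $|y|=pq$, and $G\cong D_{2pq}\times\Z_p$. Then $(y^{pq-1},f)^2$ is a hamiltonian cycle modulo $Z(G)\cong\Z_p$, and its voltage $(y^{-1}f)^2$ is nontrivial.

Otherwise $\gen{f,y}$ is a complement to~$\Z_q$, so $c$ generates~$\Z_p$. A third generator has the form $y'=my^k$, where $1\le k\le(p-1)/2$ and $m$ has nonzero $q$-part. By~\eqref{twist}, there is some $u\in M$ with nonzero $q$-part, such that a $y'$-twist on the first $y$-path of~$C$ can add either $u$ or $y\cdot u$, and one on the second can add $-f\cdot u$. These three elements have the same $p$-part.

If $c+u$ does not generate~$M$, then its $p$-part is zero. So $c+u-f\cdot u$ and $c+y\cdot u-f\cdot u$ have nonzero $p$-part. Their $q$-parts are not both zero, since $\Z_q$ is not central.
\end{proof}

\section{Groups whose commutator subgroup has odd prime index}\label{secC}

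\begin{prop}\label{propC}
If $G$ has type {\rm(C)}, then $\Gamma$ is hamiltonian.
\end{prop}

\begin{proof}
Let $M=G'$ and $r=|G:M|$. Fix $b\in S-M$, and let $T$ be its action on $M/M'$. Both $T-1$ and $T+1$ are invertible. So $g^r\in M'$ for every $g\notin M$. Write each other generator as $t=mb^k$ with $0\le k\le(r-1)/2$, and put $m_i=b^imb^{-i}$. When $M$ is the Heisenberg group, we write $Z$ for its centre.

\Case{1}{Assume $S=\{b,t\}$.}
Then the $m_i$ generate~$M$. If $M$ is neither cyclic nor~$(\Z_p)^3$, it has a unique quotient $V\cong\Z_p\times\Z_p$, and the images of $m_0$ and~$m_1$ form a basis of~$V$. Determinants and eigenvalues of~$T$ will refer to~$V$.

\Subcase{1.1}{Assume $k=1$ or $M$ is cyclic.}
If $M$ is cyclic, then Lemma~\ref{easy}(1) applies when $k=0$, and otherwise the voltage of $C(t)$ generates~$M$. If $k=1$ and $M$ is a $p$-group, use Lemma~\ref{easy}(4). If $k=1$ and $M\cong\Z_p\times\Z_{pq}$, apply Lemma~\ref{double} to the second edge of $C(t)$.

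\Subcase{1.2}{Assume $M\cong(\Z_p)^3$ and $k\ne1$.}
The elements $m_0,m_1,m_2$ form a basis. Let $z_i=m_{i+1}-m_i$ and $K=\gen{z_0,z_1}$. The $b$-edges of $K\bs\Gamma$ form $p$ cycles $R_x$ of voltage~$0$, where $R_x$ passes through $Km_0^x$. For $i\in\{0,1\}$, the walk $(b,t,b^{-1},t^{-1})$ based at $Km_0^xb^i$ is a band from $R_x$ to~$R_{x+1}$, with voltage~$z_i$.

For $0\le x\le p-2$, let $Q_x$ be the band with $i\equiv x\pmod2$. These are edge-disjoint, because $k\not\equiv\pm1\pmod r$. Switch along all of them except~$Q_2$. By~\eqref{bands}, the two resulting cycles have voltages
\[
\pm(z_0-z_1)\qquad\text{and}\qquad\pm\Bigl(\tfrac{p-3}{2}z_1-\tfrac{p-5}{2}z_0\Bigr).
\]
Since $\vol Q_2=z_0$, Lemma~\ref{join} applies.

\Subcase{1.3}{Assume $M$ is the Heisenberg group and $k\ge2$.}
Let $z=m_1m_0^{-1}$ and $K=\gen{z,Z}$. Define $R_x$ and~$Q_x$ as in Subcase~1.2, but with $i=0$ for all~$x$. Each $R_x$ has voltage $\zeta=b^r\in Z$, and $\vol Q_x=z+xy$ for a fixed generator~$y$ of~$Z$.

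If $\zeta=0$, switch along all the bands except~$Q_2$. The two voltages are $\pm y$ and $\pm(z+\frac{p+1}2y)$. If $\zeta\ne0$, switch along all except~$Q_0$. The two voltages are $\zeta$ and $\pm(z+\frac{p-1}2y)$. In both cases Lemma~\ref{join} applies.

\Subcase{1.4}{Assume $M\cong\Z_p\times\Z_{p^2}$ or $\Z_p\times\Z_{pq}$, and $k\ge2$.}
The element $w=(T^2-1)m$ generates a subgroup of index~$p$. This subgroup does not contain~$m_1$, because $\det T\ne-1$. Apply Lemma~\ref{chords} to~$(b^r)$. Neither $j$ nor $j+1$ is divisible by~$p$, and the two voltages differ by~$w$. So one of them generates~$\gen w$.

\medskip
It remains to treat $k=0$ when $V$ is defined. We write $a=t$ and $a_i=m_i$, and use the walk $W=(a^{p-1},b)^r$ of Section~\ref{layers}. There are two possibilities.
\begin{itemize}
\item If $\det T=1$, with eigenvalues $\lambda^{\pm1}$, let $\varphi$ be the linear form on~$V$ with $\varphi(a_0)=\varphi(a_1)=1$. Then $\varphi(a_i)=(\lambda^i+\lambda^{1-i})/(1+\lambda)\ne0$. So the kernel $K_1$ of~$\varphi$ in~$M$ contains no conjugate of~$a$.
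\item If $\det T\ne1$, then $r\mid p-1$. The eigenvalues $\lambda,\mu$ lie in~$\F_p$, have order~$r$, and satisfy $\lambda\ne\mu^{\pm1}$. Hence $r\ge5$ and $p\ge2r+1\ge11$.
\end{itemize}

\Subcase{1.5}{Assume $M\cong\Z_p\times\Z_{p^2}$ or $\Z_p\times\Z_{pq}$, and $k=0$.}
Here $\omega=0$. If $\det T=1$, then $K_1=\gen{a_0-a_1}$. Use Lemma~\ref{twolayers}(1) with $x\in\{1,2\}$, or with $x\in\{1,3\}$ if $p=5$. One of the two voltages generates~$K_1$.

Suppose $\det T\ne1$. For $2\le\kappa\le p-2$, let $K_\kappa$ be the subgroup of index~$p$ that contains $a_1-\kappa a_0$. At most $r-2\le(p-5)/2$ of these contain a conjugate of~$a$. For each of the others, Lemma~\ref{twolayers}(2) gives a voltage with nonzero image in~$V$.

If $M\cong\Z_p\times\Z_{p^2}$, this voltage generates~$K_\kappa$ unless $K_\kappa$ is the unique noncyclic subgroup of index~$p$. If $M\cong\Z_p\times\Z_{pq}$, it generates~$K_\kappa$ unless its $q$-part is zero, which confines $\kappa$ or~$\kappa'$ to one residue class modulo~$q$. Also $q\ge11$, because $r\mid q-1$. Since
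\[
\frac{p-5}{2}+2\Bigl\lceil\frac{p-3}{11}\Bigr\rceil<p-3,
\]
some $\kappa$ succeeds.

\Subcase{1.6}{Assume $M$ is the Heisenberg group, $k=0$, and $\det T=1$.}
We identify $M$ with $V\times\F_p$, with product
\[
(v,\xi)(v',\xi')=\bigl(v+v',\ \xi+\xi'+\tfrac12\,v\wedge v'\bigr).
\]
The walk $W$ is a hamiltonian cycle of $K_1\bs\Gamma$, with voltage $\zeta\in Z$. Translate it so that it leaves the first layer at the vertex~$K_1$. The other rungs between the first two layers, at $x=1,\dots,p-1$, are consecutive chords of~$W$ of length $p+1$. Closed up within these two layers, they have voltages
\[
a_0^xa_1^{-x}=xz+x^2y,
\]
where $y$ generates~$Z$ and $z,y$ is a basis of~$K_1$.

If $\zeta\ne0$, the reversal that uses the rungs at $1$ and~$2$ gives voltage $\zeta+3z+5y$, so Lemma~\ref{reverse} applies. If $\zeta=0$, then Lemma~\ref{chords} applies to the rungs at $1,2,3$, because $2z+4y\notin\gen{2z+8y}$.

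\Subcase{1.7}{Assume $M$ is the Heisenberg group, $k=0$, and $\det T\ne1$.}
Write $a_i=(\alpha_i,\xi_i)$ in the coordinates above. Apply Lemma~\ref{twolayers}(2) to layers $0$ and~$1$ of~$G/Z$, taking the $\mu$-eigenspace for~$K$, so $\kappa=\lambda$. The resulting cycle has a nonzero voltage~$v$ in this eigenspace. So it lifts to a hamiltonian cycle~$C$ of $Z\bs\Gamma$, which consists of $p$ \emph{rounds} that are successive translates by~$v$.

Consider layers $j$ and $j+1$, where $2\le j\le r-2$. Call their $a$-cycles \emph{rows} and \emph{columns}, respectively. After a translation of~$C$, round~$h$ covers the row through~$hv$, crosses the rung at~$hv$, and covers the column through~$hv$. Give this row and this column the index $h\in\Z_p$.

Define $A,B\in\{1,\dots,p-1\}$ by $\alpha_{j+1}-\lambda\alpha_j=Av$ and $B\equiv-A/\lambda$. Adding $\alpha_{j+1}$ to a label increases its row index by~$A$, and adding $\alpha_j$ increases its column index by~$B$. Modulo~$p$, the difference $A-B$ is $\mu^j$ times a nonzero constant. So at most two values of~$j$ give $A-B\in\{\pm1,\pm2\}$. If $r\ge7$, we can therefore choose $j$ with $|A-B|\ge3$. If $r=5$, this fails only when $\mu=\pm2^{\pm1}$. In that case $\lambda\ne\pm2^{\pm1}$, and we interchange $\lambda$ and~$\mu$ at the outset.

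Suppose $B-A\ge3$. For $h\in\{1,2\}$, consider the octagon whose corner~$y$ has row index~$h$ and column index~$0$. Its edges $e,e',f',f$ belong to the rounds
\[
h<h+A<B<p .
\]
No corner has equal row and column indices, so the octagon is alternating. By~\eqref{octagon}, each of the two octagons yields a hamiltonian cycle of $Z\bs\Gamma$.

We compare their voltages. Normalize so that $\alpha_j\wedge\alpha_{j+1}=1$, and write $y=y_0\alpha_j+y_1\alpha_{j+1}$. The rungs have voltage~$0$. Each edge of the row through~$y$ has voltage $\xi_j-y_1/2$, and each edge of its column has voltage $\xi_{j+1}+y_0/2$. Passing from one octagon to the other fixes~$y_0$ and adds some $i\ne0$ to~$y_1$. This changes the total voltage of the four deleted edges by~$-i$. Modulo~$p$, the reversed arc gains $i$ edges in the column of~$f$ and loses $i$ edges in the column of~$f'$, so its voltage changes by~$-i/2$. The voltages of the two hamiltonian cycles therefore differ by $i+i\ne0$, and one of them generates~$Z$.

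If $A-B\ge3$, take $y$ with row index~$0$ and column index $1$ or~$2$. The order is then $e',e,f,f'$, and the same calculation gives the difference~$-2i$.

\Case{2}{Assume $|S|\ge3$.}
If $a\in S\cap M$, then its normal closure is not~$M$, since $\gen{a,b}\ne G$. So it is cyclic or $\Z_p\times\Z_p$, and Lemma~\ref{easy}(1) or Proposition~\ref{loop} applies. Hence we assume $S\cap M=\emptyset$. For $s,t\in S$, let $M_{s,t}=\gen{s,t}\cap M\ne M$. For each fixed~$s$, these subgroups together generate~$M$.

\Subcase{2.1}{Assume $M\not\cong(\Z_p)^3$.}
We claim that $b,t\in S$ can be chosen so that $K=M_{b,t}M'$ has prime index~$\ell$ in~$M$, and is cyclic if $M$ is abelian.

If $M$ is cyclic, choose $t$ so that $M_{b,t}$ contains the Sylow $p$-subgroup. If $M$ is a noncyclic $p$-group, then the images of the $M_{b,t}$ in its Frattini quotient include two different lines. For $M\cong\Z_p\times\Z_{p^2}$, one of these lines comes from an element of order~$p^2$. Finally, let $M\cong\Z_p\times\Z_{pq}$, and choose $t$ so that $q$ divides $|M_{b,t}|$. If $|M_{b,t}|\ne pq$, then $|M_{b,t}|=q$. Choose $t'$ so that $p$ divides $|M_{b,t'}|$. Then $M_{b,t'}$ and $M_{t,t'}$ have the same $p$-part, and one of them contains~$\Z_q$, so it has order~$pq$. This proves the claim.

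Choose $t'=m'b^{k'}$ in~$S$ with $m'\notin K$. If $k'=k$, interchange $b$ and~$t$, so that $k'=1$. In either case $C(t')$ has room for a $t$-twist. So $C(t')^\ell$ is a hamiltonian cycle of $K\bs\Gamma$ with room for $\ell$ disjoint twists.

If $M$ is abelian, all these twists add the same generator~$u$ of~$K$. As in Lemma~\ref{double}, zero, one or two twists give a voltage that generates~$K$. If $M$ is the Heisenberg group, then $C(t')^p$ has voltage~$0$. The first two twists add elements $u_0,u_1\in K-Z$ that are conjugate by an element of $M-K$, and hence are independent. So Lemma~\ref{reverse} (or Lemma~\ref{double}, if $k=1$) applies to the cycles of voltage $u_0$ and $u_0+u_1$.

\Subcase{2.2}{Assume $M\cong(\Z_p)^3$.}
If $|S|=3$, then at least two of the three subgroups $M_{s,t}$ have order~$p^2$. Otherwise $|S|=4$, each $M_{s,t}$ has order~$p$, and any three generators generate a subgroup of index~$p$. So Lemma~\ref{easy}(2) applies if two generators are congruent modulo~$M$, up to inversion. We may therefore assume that the exponents~$k$ of the generators other than~$b$ are distinct and at least~$2$. Any two of them have sum at most $r-2$.

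Name the generators $b,t,u$ or $b,t,t',u$, so that $H=\gen{S-\{u\}}$ has index~$p$. Let $M_0=H\cap M$ and $u=m''b^{k''}$. In $M\bs\Gamma$, let $e$ and~$f$ be the $b$-edges that start at $b^{k+1}$ and $b^{k+1+k''}$. Both lie on the final $b$-path of~$C(t)$. Together with two $u$-edges, they form a $4$-cycle~$Q$ of voltage $z=T^{k+1}(T-1)m''\notin M_0$.

Construct a hamiltonian cycle~$C$ of $\Cay(H;S-\{u\})$ as follows. If $|S|=3$, apply Lemma~\ref{chords} with $K=M_0$, as in Subcase~1.4. Then $C$ traverses every lift of~$f$, and some lift of~$e$, forward. If $|S|=4$, apply one $t'$-twist to $C(t)^p$ and lift the result. Then $C$ traverses all but at most a fraction $1/p$ of the lifts of each of $e$ and~$f$ forward.

Since $H$ is a transversal for~$\gen z$, we may regard $C$ as a hamiltonian cycle of $\gen z\bs\Gamma$. The lifts of~$Q$ match the lifts of~$e$ with those of~$f$, so one of them gives a reversal. Modulo~$M_0$, only the two $u$-edges contribute to the new voltage, which is $\pm T^{k+1}(1+T)m''\ne0$.
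\end{proof}

\section{The groups $(\Z_p\times\Z_p)\rtimes D_{2q}$}\label{secD}

\begin{prop}\label{propD}
Suppose $G$ has type {\rm(D)}. Then $\Gamma$ is hamiltonian, except possibly when $S$ consists of three involutions whose images in~$D_{2q}$ are distinct, and none of these images conjugates a second one to the third. In the exceptional case, $q\ge7$.
\end{prop}

\begin{proof}
Let $N\cong\Z_p\times\Z_p$ be the normal Sylow subgroup. Since the action is irreducible, a proper subgroup that maps onto $G/N$ is a complement to~$N$, and is maximal. Hence $|S|\le3$. Every element of $G'-N$ has order~$q$. Each $f\notin G'$ acts on~$N$ with eigenvalues $\pm1$. Its fixed line, or \emph{axis}, contains~$f^2$. Elements that differ modulo~$N$ have different axes.

\Case{1}{Assume there are $f,g\in S-G'$ that differ modulo~$N$, and $f'\in S\cup S^{-1}$ with $f'\ne f$ and $f'\equiv f\pmod N$.}
Every $f$-edge of the hamiltonian cycle $(f,g)^q$ of $N\bs\Gamma$ lies on a $2$-cycle. The voltages of these $2$-cycles span~$N$, by irreducibility. After switching along one of them if necessary, the hamiltonian cycle has nonzero voltage. Then Lemma~\ref{double} applies.

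\Case{2}{Assume $|S|=2$.}
Two involutions cannot generate~$G$. So, by Case~1, we may assume $S=\{f,x\}$ with $f\notin G'$ and $|x|=q$. The four elements $x^\epsilon f^{\pm1}x^\epsilon f$, for $\epsilon=\pm1$, lie in~$N$. Their span contains $(x^{\pm1}f)^2$ and $x^{\pm1}\cdot f^2$. If $f^2$ is nontrivial, the last two elements are independent. Otherwise the first two are nonzero, since $G$ is not dihedral, and they lie on different axes. So Lemma~\ref{prism} applies.

\Case{3}{Assume $|S|=3$ and $S\cap G'\ne\emptyset$.}
We check that Lemma~\ref{easy}(2) applies.

Suppose $a\in S\cap N$, so the other two generators generate a complement. If some $f\in S-G'$ does not normalize~$\gen a$, then $\gen{f,a}$ has index~$q$. For the third generator~$s$, either $sa$ or~$sf$ has order~$q$. If there is no such~$f$, then $S=\{f,x,a\}$ with $\gen{x,a}=G'$ and $|fx|=2$.

Suppose $S\cap N=\emptyset$ and $x\in S\cap G'$. Any $f\in S-G'$ generates, together with~$x$, the complement $N_G(\gen x)$. So there is only one such~$f$, and $S=\{f,x,x'\}$, where $f$ inverts $x$ and~$x'$. The subgroup $\gen{x,x'}\cap N$ is nontrivial and normal in~$G$. So again $\gen{S-\{f\}}=G'$ and $|fx|=2$.

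\Case{4}{Assume $|S|=3$ and $S\cap G'=\emptyset$.}
By Case~1, we may assume the three generators are distinct modulo~$N$. Any two of them generate a complement, so they are involutions. Unless we are in the exceptional case, we can write $S=\{f,g,h\}$ with $h\equiv fgf\pmod N$. This is always possible if $q\le5$, because every $3$-element subset of $\Z_3$ or~$\Z_5$ is an arithmetic progression.

The hamiltonian cycle $R=(g,h)^q$ of $N\bs\Gamma$ has voltage~$0$, and the $f$-edges join its opposite vertices. Write $f=mf_0$, with $f_0\in\gen{g,h}$ and $0\ne m\in N$. Then $f\cdot m=-m$. The chords at the consecutive vertices $Ng,N,Nh$ have voltages $g\cdot m$, $m$ and $h\cdot m$. The difference
\[
w=h\cdot m-g\cdot m=-(fg\cdot m+g\cdot m)
\]
lies on the axis of~$f$, and it is nonzero because $g$ does not normalize~$\gen m$. Since $m$ is not on that axis, Lemma~\ref{chords} applies.
\end{proof}

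\end{document}
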